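\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Rep}{\mathcal{R}{\sf ep}}
\DeclareMathOperator{\Vect}{\mathcal{V}{\sf ect}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alt}{alt}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\alg}{\mathrm{alg}}

\title{Hopf algebra actions on integral algebras in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero a finite dimensional Hopf algebra acting faithfully on a commutative algebra without zero divisors, in any braided tensor category, is a group algebra. Inner faithful actions of semi-simple Hopf algebras and of compact quantum groups on such algebras are also classical. If the algebra is simple and connected, every bialgebra action factors through a cocommutative one, in any characteristic. We also exhibit a non-commutative cosemi-simple involutive Hopf algebra coacting inner faithfully on a polynomial ring, which answers a question of Bichon.
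\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra action which does not factor through a cocommutative quotient is regarded as a ``quantum symmetry''. Cohen \cite{co} asked whether finite quantum symmetries of commutative algebras can be faithful. Etingof and Walton \cite{ew} showed that in characteristic zero a semi-simple Hopf algebra acting inner faithfully on a commutative domain is a group algebra, and Skryabin \cite{sk} extended this to cosemi-simple Hopf algebras in any characteristic. Bischoff and Davydov \cite{bd} posed the question in a braided tensor category. They proved that a Hopf algebra acting faithfully on an \'etale (commutative, separable and connected) algebra is a group algebra. Their argument works in characteristic zero and uses semi-simplicity and a ribbon structure.

Here we treat all commutative algebras without zero divisors, of finite or infinite length, in an arbitrary braided tensor category. We call them \emph{integral}. They include both \'etale algebras and ordinary commutative domains. Our results are the following.
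\begin{enumerate}
\item If an integral algebra is simple and connected, or has finite length, then every bialgebra action on it factors through a faithful action of a cocommutative bialgebra (Theorem \ref{coc}). In particular the theorem of \cite{bd} holds for inner faithful actions, in non-semi-simple categories and in every characteristic (Corollary \ref{eta}).
\item Coactions on integral algebras can be transferred to ordinary domains (Theorem \ref{tra}). As a consequence, in characteristic zero a finite dimensional Hopf algebra acting faithfully on any integral algebra is a group algebra. The results of \cite{ew,sk} also hold for integral algebras (Theorem \ref{fin}).
\item A compact quantum group acting inner faithfully on an integral algebra is a compact group (Theorem \ref{cqg}).
\item Compactness in (3) cannot be weakened to cosemi-simplicity and involutivity (Proposition \ref{bic}).
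\end{enumerate}

To our knowledge (3) and (4) are new already for vector spaces. Statement (3) was known for finite quantum groups \cite{ew} and for algebras generated by a quadratically independent comodule \cite{egmw}. It is an algebraic counterpart of Goswami's theorem \cite{go} on smooth actions on compact connected manifolds, and it allows singular varieties. Statement (4) answers a question of Bichon, recorded in \cite[Question 2.21]{ww} and listed as open in \cite[Question 8.4]{br}. The idea behind (1), that an injective multiplication map forces cocommutativity, was used for vertex algebras by Dong and Wang \cite{dw} and by Dong, Ren and Yang \cite{dry}.

We begin with integral algebras and a criterion for their multiplication maps to be injective. Next we study bialgebra actions, using Martindale's extended centroid when injectivity fails, and then actions of compact quantum groups. In the last section we extend the description of maximally symmetric algebras in \cite{bd} beyond pseudo-unitary fusion categories.

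The ground field $k$ is algebraically closed, of any characteristic unless stated otherwise. A tensor category is an essentially small $k$-linear abelian monoidal category with $k$-bilinear right exact tensor product. Its unit object is $I$, and we suppress associativity constraints. We call it \emph{locally finite} if objects have finite length, hom-spaces are finite dimensional and $I$ is simple. Algebras, their modules and test objects $X,Y$ are taken in the ind-completion of $\C$, whose hom-spaces we still denote by $\C(X,Y)$. We write $X\in\C$ for objects of $\C$ itself. The antipode of a Hopf algebra is denoted by $S$.

\section{Integral algebras in braided tensor categories}

Let $\C$ be a braided tensor category with braiding $c$, and let $A=(A,m,\iota)$ be a non-zero commutative algebra. For $x\colon X\to A$ and $y\colon Y\to A$ put
$$x\cdot y=m\circ(x\otimes y)\colon X\otimes Y\to A\ .$$
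This product is associative. Naturality of the braiding and commutativity of $A$ give
\begin{equation}\label{sw}
x\cdot y=(y\cdot x)\circ c_{X,Y}\ .
\end{equation}
Hence a linear relation between products $x_1\cdots x_n$, with $x_i\in\C(X_i,A)$, remains true if the same permutation is applied to the factors of every product. We refer to this as \emph{permuting factors}.

We call $A$ \emph{integral} if $x\cdot y\neq0$ whenever $x$ and $y$ are non-zero. We call an integral algebra \emph{prehomogeneous} if any two morphisms $x,y\colon X\to A$ with $x\cdot y=y\cdot x$ are linearly dependent.

\begin{example}
Integral algebras in $\Vect$ are the commutative domains. If an affine algebraic group $G$ acts on an irreducible affine variety $Y$, then the algebra of regular functions on $Y$ is integral in $\Rep(G)$. It is prehomogeneous exactly when all invariant rational functions are constant, i.e.\ when $Y$ has a dense orbit.
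\end{example}

\begin{lemma}\label{inj}
The algebra $A$ is prehomogeneous if and only if the product map
$$\C(X,A)\otimes\C(Y,A)\to\C(X\otimes Y,A)$$
is injective for all $X$ and $Y$.
\end{lemma}
\begin{proof}
Injectivity clearly implies both defining conditions. Conversely, let $A$ be prehomogeneous. Suppose that $\sum_{i=1}^r x_i\cdot y_i=0$, where the $x_i$ are linearly independent and the $y_i$ are not all zero. Take $r$ minimal over all $X$ and $Y$, so that $y_1\ne0$. Multiplying by $y_1$ gives $\sum_i x_i\cdot y_i\cdot y_1=0$, and permuting factors gives $\sum_i x_i\cdot y_1\cdot y_i=0$. Therefore
$$\sum_{i=2}^r x_i\cdot(y_i\cdot y_1-y_1\cdot y_i)=0\ .$$
By minimality $y_i\cdot y_1=y_1\cdot y_i$, so $y_i=\lambda_iy_1$ with $\lambda_i\in k$ and $\lambda_1=1$. Then $(\sum_i\lambda_ix_i)\cdot y_1=0$, contradicting integrality.
\end{proof}

We say that $A$ is \emph{connected} if $\C(I,A)=k$, and \emph{simple} if it is simple as a left $A$-module.

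\begin{lemma}\label{epi}
Let $A$ be simple and connected, and let $x_1,\dots,x_r\in\C(X,A)$ be linearly independent. Then the morphism of $A$-modules $A\otimes X\to A^{\oplus r}$ with components $1_A\cdot x_i$ is an epimorphism.
\end{lemma}
\begin{proof}
The module $A$ is simple with endomorphism algebra $k$. So a proper submodule of $A^{\oplus r}$ is killed by a non-zero morphism $(\lambda_1,\dots,\lambda_r)\colon A^{\oplus r}\to A$ with $\lambda_i\in k$. For the image of our morphism this would mean $\sum_i\lambda_ix_i=0$.
\end{proof}

By an \emph{\'etale} algebra we mean a connected commutative algebra $A\in\C$ in a rigid locally finite category, whose multiplication splits as a morphism of bimodules.

\begin{proposition}\label{pre}
The algebra $A$ is prehomogeneous in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is simple and connected;
\item[(b)] $\C$ is locally finite and $A\in\C$ is integral;
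\item[(c)] $A$ is \'etale. In this case $A$ is simple.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\sum_{i=1}^r x_i\cdot y_i=0$ with the $x_i$ linearly independent. By Lemma \ref{epi} and right exactness, $A\otimes X\otimes Y\to A^{\oplus r}\otimes Y$ is an epimorphism. Its composite with the morphism $A^{\oplus r}\otimes Y\to A$ with components $1_A\cdot y_i$ is $\sum_i1_A\cdot x_i\cdot y_i=0$. Hence all $y_i$ vanish and Lemma \ref{inj} applies.

(b) Let $x,y\colon X\to A$ be non-zero with $x\cdot y=y\cdot x$. Let $\ell$ be the length of $A$, put $n=\ell^2$, and consider the morphisms $u_i=x^{n-i}\cdot y^i\colon X^{\otimes n}\to A$ for $0\le i\le n$. They satisfy $u_i\cdot u_0=u_0\cdot u_i$. If $z$ is the kernel of $u_0$, then
$$(u_i\circ z)\cdot u_0=(u_0\circ z)\cdot u_i=0\ ,$$
so $u_i\circ z=0$. Thus all $u_i$ factor through the image $Y\subset A$ of $u_0$. Since $\dim\C(Y,A)\le\ell^2$, they are linearly dependent. So a non-zero binary form vanishes on the commuting pair $x,y$. It is a product of linear forms, and by integrality one of these vanishes on $x,y$.

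(c) The $A$-modules in $\C$ form a locally finite abelian monoidal category under $\otimes_A$, whose unit $A$ has endomorphism algebra $k$. By separability any module $M$ is a direct summand of the free module $A\otimes M$. Free modules have duals, so this category is rigid. Its unit is therefore simple \cite[Theorem 4.3.8]{egno}, and (a) applies.
\end{proof}

\section{Bialgebra actions on integral algebras}

An \emph{action} of a $k$-bialgebra $H$ on $A$ is a homomorphism from $H$ to the algebra $\C(A,A)$ under composition, such that
$$h\circ m=\sum_{(h)}h_{(0)}\cdot h_{(1)}\ ,\qquad h\circ\iota=\varepsilon(h)\iota\ .$$
Here $\sum_{(h)}h_{(0)}\otimes h_{(1)}$ is the coproduct of $h$. The action is \emph{faithful} if this homomorphism is injective. An action of a Hopf algebra is \emph{inner faithful} if the kernel contains no non-zero Hopf ideal.

\begin{theorem}\label{coc}
Let a bialgebra $H$ act on a prehomogeneous algebra $A$. Then the kernel $J$ of the action is a bi-ideal and $H/J$ is cocommutative. If $H$ is a Hopf algebra, then $J$ is a Hopf ideal. In particular, an inner faithful action is faithful.
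\end{theorem}
\begin{proof}
By Lemma \ref{inj} the product map $H/J\otimes H/J\to\C(A\otimes A,A)$ is injective. It sends the class of the coproduct of $h$ to $h\circ m$. This class is therefore zero for $h\in J$. Also $\varepsilon(J)=0$, since $\iota\neq0$. So $J$ is a bi-ideal. By \eqref{sw},
$$\sum_{(h)}h_{(0)}\cdot h_{(1)}=h\circ m=h\circ m\circ c_{A,A}=\sum_{(h)}h_{(1)}\cdot h_{(0)}\ ,$$
and injectivity shows that $H/J$ is cocommutative. Finally, a bi-ideal of a Hopf algebra is a Hopf ideal if the quotient is finite dimensional \cite{ni} or cocommutative \cite{ch}.
\end{proof}

\begin{corollary}\label{eta}
Let $H$ act on an algebra $A\in\C$, where $\C$ is locally finite. Assume that either
\begin{enumerate}
\item[(a)] $A$ is integral, $H$ is a Hopf algebra and $k$ has characteristic zero, or
\item[(b)] $A$ is \'etale and $H$ is any bialgebra.
\end{enumerate}
Then the image of $H$ in $\C(A,A)$ is the group algebra of a finite subgroup of $\Aut_\alg(A)$.
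\end{corollary}
\begin{proof}
By Proposition \ref{pre} and Theorem \ref{coc} the image $\overline H$ is a finite dimensional cocommutative bialgebra. In case (a) it is a Hopf algebra, hence a group algebra.

In case (b) the group-like elements of $\overline H$ are endomorphisms of a simple algebra of finite length. So they are invertible and form a finite group $G$. The pointed bialgebra $\overline H$ is then a Hopf algebra, and it equals $k[G]$ unless it has a non-zero primitive element \cite[\S5.6]{mo}. A primitive element is a derivation of $A$. By separability it is the commutator with a morphism $I\to A$, so it is zero.
\end{proof}

For general integral algebras it is convenient to use coactions. A \emph{coaction} of a Hopf algebra $R$ on $A$ is a coassociative counital algebra homomorphism $\rho\colon A\to A\otimes R$. For finite dimensional $H$, actions of $H$ are the same as coactions of $H^*$. For $X\in\C$ the space $\C(X,A)$ is an $R$-comodule. Products and precompositions are colinear maps between these comodules.

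We call a non-zero finite dimensional subcomodule $V\subset\C(X,A)$, with $X\in\C$, a \emph{component} of $A$. Direct sums of components are components. The coaction is \emph{inner faithful} if the matrix coefficients of the components generate $R$ as a Hopf algebra.

We need Martindale's theory of prime rings \cite{ma}, \cite[Chapter 7]{bre}. A prime ring $T$ embeds in its central closure $KT$, which is an algebra over a field $K$, the extended centroid. The field $K$ contains the centre of $T$, and the following hold.
\begin{enumerate}
\item[(M1)] Given $b_1,\dots,b_d\in KT$, there is a non-zero ideal $J\subset T$ with all $b_iJ\subset T$. Moreover $b_iJ=0$ only if $b_i=0$.
\item[(M2)] If $v_1,\dots,v_d\in T$ are linearly independent over $K$, and $t_1,\dots,t_d\in T$ satisfy $\sum_iv_irt_i=0$ for all $r\in T$, then all $t_i$ vanish.
\end{enumerate}

\begin{theorem}\label{tra}
Let a Hopf algebra $R$ coact on an integral algebra $A$, and let $V$ be a component of $A$. Then there is an ordinary graded commutative domain $D$ over $k$, with a graded coaction of $R$, which is generated by $D_1$ and has $D_1\cong V$ as a comodule.
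\end{theorem}
\begin{proof}
Let $V\subset\C(X,A)$, and let $T_n\subset\C(X^{\otimes n},A)$ be the span of the products of $n$ elements of $V$, with $T_0=k\iota$. Then $T=\bigoplus_nT_n$ is a graded $R$-comodule algebra. It is a domain, usually non-commutative, because $A$ is integral. The symmetric group $\mathfrak S_n$ acts on $T_n$ by permuting factors. This action is colinear, since by \eqref{sw} adjacent transpositions act by precomposition with braidings.

\emph{Step 1: embedding $T$ in a tensor algebra.} Let $K\supset k$ be the extended centroid of $T$. Let $W=KV\subset KT$, and choose a $K$-basis $v_1,\dots,v_d\in V$ of $W$. Suppose that $\sum_iv_it_i=0$ with $t_i\in T$. We claim that all $t_i$ vanish. We may assume that they are homogeneous of the same degree. For homogeneous $r\in T$ we have $\sum_iv_it_ir=0$, and permuting factors gives $\sum_iv_irt_i=0$. So the claim follows from (M2). By (M1) it remains true for $t_i\in KT$.

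Thus the multiplication $W\otimes_KKT\to KT$ is injective. By induction so is $W^{\otimes n}\to KT$, where tensor powers of $W$ are over $K$. This identifies $T_n$ with the image of $V^{\otimes n}$ in $W^{\otimes n}$, compatibly with products and with the action of $\mathfrak S_n$.

Let $D$ be the image of $T$ in the polynomial ring $\Sym_K(W)$. It is a graded commutative domain generated by $D_1=V$. It remains to show that the kernel $N_n$ of $T_n\to\Sym^n_K(W)$ is a subcomodule.

\emph{Step 2: a colinear description of $N_n$.} Let $\alt=\sum_{\sigma\in\mathfrak S_d}\mathrm{sgn}(\sigma)\sigma$ and $\delta=\alt(v_1\otimes\dots\otimes v_d)\neq0$. Every $s\in W^{\otimes(d-1)}$ defines a $K$-linear functional $f_s\in W^*$ by $\alt(w\otimes s)=f_s(w)\delta$. Define a pairing $\beta\colon W^{\otimes n}\times W^{\otimes n(d-1)}\to K\delta^{\otimes n}$ by
$$\beta(w_1\otimes\dots\otimes w_n,\ s_1\otimes\dots\otimes s_n)=\alt(w_1\otimes s_1)\otimes\dots\otimes\alt(w_n\otimes s_n)\ .$$
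It is the product followed by an element of $k[\mathfrak S_{nd}]$. So it restricts to a colinear map $T_n\otimes T_{n(d-1)}\to T_{nd}$. Let $M\subset T_{n(d-1)}$ be the subcomodule of elements fixed by all permutations of the $n$ blocks of length $d-1$. We claim that
\begin{equation}\label{ker}
N_n=\{t\in T_n\ |\ \beta(t,M)=0\}\ .
\end{equation}

For $\mu\in M$ the $K$-linear map $\beta(-,\mu)$ on $W^{\otimes n}$ is $\mathfrak S_n$-invariant, so it kills $N_n$. Conversely, let $\beta(t,M)=0$, and regard the image $\bar t\in\Sym^n_K(W)$ of $t$ as a polynomial on $W^*$. For $s\in T_{d-1}$ we have $s^{\otimes n}\in M$ and $\beta(t,s^{\otimes n})=\bar t(f_s)\delta^{\otimes n}$. These functionals $f_s$ include the $k$-span of the basis dual to $v_1,\dots,v_d$. As $k$ is infinite, $\bar t=0$. This proves \eqref{ker}.

Since $R$ has an antipode, $M$ has a dual comodule $M^*$. By \eqref{ker}, $N_n$ is the kernel of the colinear map $T_n\to T_{nd}\otimes M^*$ adjoint to $\beta$.
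\end{proof}

If $H$ is finite dimensional, some component of $A$ has the same annihilator in $H$ as $A$. So $H$ acts faithfully, or inner faithfully, on an integral algebra in some braided tensor category if and only if it does so on an ordinary commutative domain.

\begin{theorem}\label{fin}
Let a finite dimensional Hopf algebra $H$ act on an integral algebra in a braided tensor category.
\begin{enumerate}
\item[(a)] If the action is inner faithful and $H$ is semi-simple or cosemi-simple, then $H$ is cocommutative.
\item[(b)] If the action is faithful and $k$ has characteristic zero, then $H$ is a group algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{tra} we may assume that $H$ acts on an ordinary commutative domain $D$. Let $L$ be its field of fractions.

(a) We recall the argument of \cite{ew}. The $L$-span $B$ of $\rho(D)$ is a commutative right coideal subalgebra of $L\otimes H^*$. A finite dimensional semi-simple or cosemi-simple Hopf algebra has finitely many right coideal subalgebras \cite{sk}. So the closed subscheme of a Grassmannian which parametrises those of $H^*$ is zero dimensional, and its $L$-points are defined over $k$. Hence $B=L\otimes B_0$ for a commutative subalgebra $B_0\subset H^*$. The matrix coefficients of $D$ lie in $B_0$. They generate a commutative sub-bialgebra of $H^*$, which is a Hopf subalgebra by finite dimensionality. By inner faithfulness it is $H^*$.

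(b) We first show that $S^2=1$; compare \cite[Theorem 3.2]{co}. The action extends to $L$ by \cite[Theorem 2.2]{sv}. Let $\Lambda\ne0$ be a right integral, so that $\Lambda h=\varepsilon(h)\Lambda$. For $a,b\in L$ we have $(ha)b=\sum_{(h)}h_{(0)}\big(a\,(S(h_{(1)})b)\big)$. Using this twice, together with commutativity, we get
$$\Lambda\big((ha)b\big)=\Lambda\big(a\,(S(h)b)\big)=\Lambda\big((S(h)b)\,a\big)=\Lambda\big(b\,(S^2(h)a)\big)\ .$$
Thus $\Lambda$ kills the ideal of $L$ generated by $(h-S^2(h))a$. By faithfulness $\Lambda L\neq0$, so this ideal is zero. Faithfulness now gives $S^2=1$. In characteristic zero this implies that $H$ is semi-simple \cite{lr}. By (a), $H$ is cocommutative, hence a group algebra.
\end{proof}

\begin{remark}
Integrality is needed in both parts. For any finite group $G$, the algebra $k(G)$ of functions on $G$ acts faithfully on the $G$-graded commutative algebra $\prod_{g\in G}k[\langle g\rangle]$. In (b), faithfulness cannot be weakened to inner faithfulness, since Sweedler's Hopf algebra acts inner faithfully on $k[z]$ \cite{ew}. We do not know whether (b) holds in positive characteristic with ``cocommutative'' in place of ``a group algebra''.
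\end{remark}

\section{Compact quantum group actions on integral algebras}

Let $k=\bC$ and let $R$ be the Hopf $*$-algebra of a compact quantum group. We use the following standard facts \cite[Chapter 1]{nt}. The algebra $R$ has a faithful $*$-representation by bounded operators on a Hilbert space. It has characters $f_z\colon R\to\bC$, $z\in\bC$ (the Woronowicz characters), with the following property. Every finite dimensional comodule has a basis in which its matrix $u=(u_{ij})$ is unitary, so that $S(u_{ij})=u_{ji}^*$, and
$$f_z(u_{ij})=\delta_{ij}q_i^z\ ,\qquad S^2(u_{ij})=q_i^{-1}q_ju_{ij}$$
for some $q_i>0$. Moreover, the operator $Q$ by which $f_1$ acts satisfies $\tr Q=\tr Q^{-1}$ on every finite dimensional comodule. Applying $S$ to $\sum_jS(u_{ij})u_{jl}=\delta_{il}$ gives
\begin{equation}\label{qu}
\sum_jq_ju_{lj}^*u_{ij}=q_i\delta_{il}\ .
\end{equation}

We also use two facts about bounded operators. Athavale's theorem \cite{at} says that commuting operators $N_1,\dots,N_n$ with $\sum_jN_j^*N_j=1$ are subnormal; in particular $N_jN_j^*\le N_j^*N_j$. Fuglede's theorem says that an operator commuting with a normal operator commutes with its adjoint.

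\begin{theorem}\label{cqg}
Let $R$ coact inner faithfully on an integral algebra $A$ in a braided tensor category over $\bC$. Then $R$ is commutative, i.e.\ it is the algebra of representative functions on a compact group.
\end{theorem}

No $*$-structure on $A$ or on the category is assumed.

\begin{proof}
It suffices to show that the matrix coefficients of any component $V$ generate a commutative $*$-algebra. Take the domain $D$ of Theorem \ref{tra} and a basis $e_1,\dots,e_n$ of $D_1=V$ as above, with $\rho(e_j)=\sum_ie_i\otimes u_{ij}$. The characters of $D$ form an irreducible closed cone $Y\subset\bC^n$ with coordinates $y_i=y(e_i)$. It spans $\bC^n$, because $D$ is reduced and the $e_i$ are linearly independent.

For $y\in Y$ the map $(y\otimes1)\circ\rho\colon D\to R$ is an algebra homomorphism. Hence the elements
$$t_j(y)=\sum_iy_iu_{ij}\ ,\qquad j=1,\dots,n,$$
commute with each other. Unitarity of $u$ and \eqref{qu} give
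\begin{equation}\label{sph}
\sum_jt_j(y)t_j(y)^*=\sum_i|y_i|^2\ ,\qquad \sum_jq_jt_j(y)^*t_j(y)=\sum_iq_i|y_i|^2\ .
\end{equation}
By the first identity, Athavale's theorem applies to the $t_j(y)^*$ after rescaling. Thus
\begin{equation}\label{hyp}
t_j(y)^*t_j(y)\le t_j(y)t_j(y)^*\qquad\text{for all } y\in Y \text{ and all } j.
\end{equation}

\emph{Step 1: all $q_i$ are equal to $1$.} Let $q=\max_iq_i$, and let $\pi$ be the projection of $\bC^n$ onto the coordinates with $q_i=q$. The automorphisms $(1\otimes f_z)\circ\rho$ of $D$ show that the cone $Y$ is stable under $y\mapsto((q_i/q)^zy_i)_i$. Letting $z\to+\infty$ we get $\pi(Y)\subset Y$. For $y\in\pi(Y)$, \eqref{sph} and \eqref{hyp} give
$$\sum_jq_jt_j(y)^*t_j(y)=q\sum_jt_j(y)t_j(y)^*\ge q\sum_jt_j(y)^*t_j(y)\ .$$
Hence $t_j(y)=0$ whenever $q_j<q$. Since $\pi(Y)$ spans $\pi(\bC^n)$, we have $u_{ij}=0$ for $q_i=q>q_j$. For these indices also $u_{ji}=S(u_{ij})^*=0$.

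So the $e_i$ with $q_i=q$ span a subcomodule. The identity $\tr Q=\tr Q^{-1}$ for this subcomodule gives $q=1$. The same identity for $V$ then gives $q_i=1$ for all $i$.

\emph{Step 2: polarisation.} Now the two sums in \eqref{sph} are equal, so \eqref{hyp} is an equality. Thus the commuting operators $t_j(y)$ are normal. By Fuglede's theorem $[t_j(y),t_l(y)^*]=0$ for all $j,l$ and all $y\in Y$.

Let $U$ be a non-empty connected analytic open subset of the smooth locus of $Y$. The function
$$(y,y')\mapsto[t_j(y),t_l(y')^*]=\sum_{i,p}y_i\overline{y'_p}\,[u_{ij},u_{pl}^*]$$
on $U\times U$ is holomorphic in $y$, anti-holomorphic in $y'$, and zero on the diagonal. Hence it vanishes identically. As $Y$ is irreducible, $U$ is Zariski dense in $Y$ and so spans $\bC^n$. Therefore $[u_{ij},u_{pl}^*]=0$ for all indices. In particular the $u_{pl}$ are normal, and Fuglede's theorem gives $[u_{ij},u_{pl}]=0$.
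\end{proof}

Bichon asked whether an infinite dimensional non-commutative Hopf algebra which is cosemi-simple and involutive ($S^2=1$) can coact inner faithfully on a commutative domain. Theorem \ref{cqg} excludes compact quantum groups, but in general the answer is positive. The Hopf algebra below is a cocycle twist of a well known kind \cite{eg}. What matters is that the twist does not change the product of the polynomial ring.

\begin{proposition}\label{bic}
Let $k$ have characteristic zero. There is an infinite dimensional, non-commutative, cosemi-simple, involutive Hopf algebra coacting inner faithfully on the polynomial ring $k[e_1,e_2,e_3]$.
\end{proposition}
\begin{proof}
The algebra $k(SL_3)$ of regular functions, with matrix coordinates $u_{ij}$, coacts on $A=k[e_1,e_2,e_3]$ by $\rho(e_j)=\sum_ie_i\otimes u_{ij}$. The matrix units $a=E_{13}$ and $b=E_{23}$ in $\mathfrak{sl}_3$ commute and act locally nilpotently on all comodules. Put $r=a\otimes b-b\otimes a$. Then $\sigma=\exp(r)$ is a well defined bilinear form on $k(SL_3)$. It is a Hopf $2$-cocycle, since both sides of the cocycle identity equal $\exp(r_{12}+r_{13}+r_{23})$.

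Let $R$ be the twist of $k(SL_3)$ by $\sigma$ \cite{do}. It has the same coalgebra structure and the product
$$f*g=\sum\sigma(f_{(0)},g_{(0)})\,f_{(1)}g_{(1)}\,\sigma^{-1}(f_{(2)},g_{(2)})\ .$$
In particular $R$ is infinite dimensional and cosemi-simple. Its antipode is the convolution conjugate of $S$ by the functional $f\mapsto\sum\sigma(f_{(0)},Sf_{(1)})$. This functional is $\exp(-ab+ba)=\varepsilon$. So the antipode is unchanged and $R$ is involutive. It is not commutative, because
$$u_{11}*u_{21}=u_{11}u_{21}+u_{31}^2\ ,\qquad u_{21}*u_{11}=u_{11}u_{21}-u_{31}^2\ .$$

The map $\rho$ makes $A$ an $R$-comodule algebra for the twisted product $m\circ\exp(-r)$. Now $a$ and $b$ act on $A$ as $e_1\partial$ and $e_2\partial$, where $\partial=\partial/\partial e_3$. Hence for all $f,g\in A$
$$(m\circ r)(f\otimes g)=(e_1\partial f)(e_2\partial g)-(e_2\partial f)(e_1\partial g)=0\ .$$
So $m\circ\exp(-r)=m$, and $R$ coacts on the polynomial ring itself.

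Finally, the products of $n$ elements $u_{ij}$ span the same subspace for both multiplications. Thus the $u_{ij}$ generate $R$, and the coaction is inner faithful.
\end{proof}

\section{Maximally symmetric algebras in rigid braided tensor categories}

Let now $\C$ be a rigid locally finite braided tensor category, and let $A$ be a simple connected commutative algebra. For \'etale algebras in pseudo-unitary fusion categories, Corollary \ref{max} below is proved in \cite{bd}. We follow the same Tannakian argument, using Lemma \ref{epi} in place of semi-simplicity.

Let $\E\subset\C$ be the full subcategory of those $X$ for which the $A$-module $A\otimes X$ is isomorphic to $A^{\oplus r}$ for some finite $r$. Let $A_\E$ be the sum of all subobjects of $A$ which lie in $\E$.

\begin{theorem}\label{tan}
The category $\E$ is a tensor subcategory closed under subquotients. There are an affine group scheme $G$ and a braided equivalence $\Rep(G)\simeq\E$ taking the function algebra $k(G)$ to the subalgebra $A_\E\subset A$.
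\end{theorem}
\begin{proof}
The free module functor $X\mapsto A\otimes X$ is exact, faithful and monoidal. Since $A$ is simple and connected, the modules $A^{\oplus r}$ form a subcategory equivalent to $\Vect$ and closed under subquotients. Hence $\E$ is closed under direct sums, subquotients, tensor products and duals. It also follows that $\omega(X)=\C(X,A)^*$ defines an exact faithful functor $\E\to\Vect$, with $\dim\omega(X)$ the rank of $A\otimes X$.

For $X,Y\in\E$ the product map $\C(X,A)\otimes\C(Y,A)\to\C(X\otimes Y,A)$ is injective by Lemma \ref{inj} and Proposition \ref{pre}. It is bijective because ranks multiply. So $\omega$ is a tensor functor, and it is braided by \eqref{sw}. As $\omega$ is faithful, $\E$ is symmetric. Tannakian reconstruction \cite[Theorem 2.11]{dm} gives $\E\simeq\Rep(G)$ with $G=\Aut_\otimes(\omega)$.

The closure properties of $\E$ show that $A_\E$ is a subalgebra, and that every morphism from an object $X\in\E$ to $A$ factors through it. Thus
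$$\C(X,A_\E)=\omega(X)^*=\Rep(G)(X,k(G))\ ,$$
naturally in $X\in\E$ and compatibly with products. By the Yoneda lemma $A_\E\cong k(G)$ as algebras.
\end{proof}

Let $d$ be a real function on objects of $\C$ which is additive on exact sequences, multiplicative, and positive on non-zero objects. An example is the Frobenius--Perron dimension of a finite tensor category. Suppose that $A\in\C$. Lemma \ref{epi}, applied to a basis of $\C(X,A)$, gives $d(A)\dim\C(X,A)\le d(A)d(X)$, with equality exactly when the epimorphism is an isomorphism. So
$$\dim\C(X,A)\le d(X)\ ,$$
with equality if and only if $X\in\E$. As in \cite{bd}, we call $A$ \emph{maximally symmetric} if $\dim\C(A,A)=d(A)$.

\begin{corollary}\label{max}
A simple connected commutative algebra $A\in\C$ is maximally symmetric if and only if $A\cong k(G)$ for a finite group scheme $G$ and an exact full braided embedding $\Rep(G)\subset\C$. In this case $G$ is the automorphism group scheme of $A$.
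\end{corollary}
\begin{proof}
If $A$ is maximally symmetric, then $A\in\E$. So $A=A_\E\cong k(G)$ by Theorem \ref{tan}, and $G$ is finite because $A$ has finite length. Conversely, the $k(G)$-module $k(G)\otimes k(G)$ in $\Rep(G)$ is a finite direct sum of copies of $k(G)$. So $A\cong k(G)$ implies $A\in\E$. The automorphism group scheme of the algebra $k(G)$ in $\Rep(G)$ is $G$, acting by translations on the other side.
\end{proof}

\end{document}
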